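# Elliptic Quantum Groups $U_{q,p}(\widehat{\mathfrak g})$ and $E_{q,p}(\widehat{\mathfrak g},V)$ for All Affine Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\widehat{\mathfrak g}$ be any affine Lie algebra, $q$ not a root of unity, and $V$ any non-trivial finite-dimensional module over $U_q(\widehat{\mathfrak g})$. We determine the algebra $E_{q,p}(\widehat{\mathfrak g},V)$ defined by the centrally extended dynamical $RLL$ relation for the elliptic $R$-matrix of $V$. It is a dynamical extension of $U_q(\widehat{\mathfrak g})$ by an explicit commutative algebra. For untwisted $\widehat{\mathfrak g}$ and transcendental $q$, it is isomorphic to the corresponding extension of the Drinfeld realization $U_{q,p}(\widehat{\mathfrak g})$. This extends Konno's isomorphism from the vector representation of type $A$ to all types and all modules.

## 1 Introduction

A quantum affine algebra can be described by Chevalley generators, by Drinfeld currents [Dr], or by $L$-operators [RS]. The last description is called the FRST formulation. The first two are equivalent in all types [Be, Da]. The FRST formulation was compared with them by Ding and Frenkel in type $A$ [DF], by Jing, Liu and Molev in types $B,C,D$ [JLM], and by Jing, Zhang and Liu in type $A^{(2)}_{2n-1}$ [JZL], each time for the vector representation. Arbitrary representations have been treated for Yangians [W] and for $U_\hbar(\mathfrak g)$ with $\mathfrak g$ finite-dimensional [GRW].

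The face type elliptic quantum groups also have three descriptions. These are the quasi-Hopf algebra $\mathcal B_{q,\lambda}(\widehat{\mathfrak g})$ [JKOS1], the algebra $U_{q,p}(\widehat{\mathfrak g})$ of elliptic currents [JKOS2, FKO], and Felder's dynamical $RLL$ algebra [Fe]. Konno [K] formulated the central extension of the last one over formal power series in $p$ and proved $U_{q,p}(\widehat{\mathfrak{gl}}_N)\cong E_{q,p}(\widehat{\mathfrak{gl}}_N)$. His proof uses the explicit $R$-matrix of the vector representation and the theorem of [DF]. Outside type $A$, $L$-operators have been built from currents in particular cases, such as $A^{(2)}_2$ [KK], but we know of no isomorphism theorem.

The aim of this paper is to remove the restrictions on the type and on the representation. For every affine $\widehat{\mathfrak g}$, twisted or not, and every non-trivial finite-dimensional $V$, reducible or not, we prove (Theorem 6.1)
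$$E_{q,p}(\widehat{\mathfrak g},V)\cong\big(\mathbb F\otimes_{U^0}U_q(\widehat{\mathfrak g})\otimes\mathcal Z_V\big)[[p]].$$
Here $\mathbb F$ consists of functions of the dynamical parameters, $U^0$ is the Cartan part, and $\mathcal Z_V$ is an explicit commutative algebra. In the untwisted case this yields the isomorphism with the Drinfeld realization (Theorem 6.2). The hypothesis on $V$ cannot be dropped.

The proof has two steps, and neither needs the entries of the $R$-matrix. First we show that the Gauss factors of any elliptic $L$-operator diagonalize two triangular matrices which obey the trigonometric, non-dynamical $RLL$ relations. This runs the construction of the twistor in [ABRR, JKOS1] backwards. Then we solve those relations for every $V$. The use of Gauss factors goes back to [DF, K], and the role of $\operatorname{End}_U V$ in the answer is modelled on [W, GRW]. A sequel on quantum loop algebras is announced in [GRW]. We have not seen it, and it may overlap with our second step.

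This paper is organized as follows. Section 2 introduces the $R$-matrices and Section 3 the algebras. Sections 4 and 5 carry out the two steps. Section 6 proves the isomorphisms. Appendix A treats the elliptic currents.

## 2 The $R$-matrices

### 2.1 The quantum affine algebra

Let $\mathbf k$ be an algebraically closed field of characteristic $0$. Let $q\in\mathbf k^\times$ not be a root of unity, and fix compatible powers $q^r$, $r\in\mathbb Q$.

Number the simple roots $\alpha_0,\dots,\alpha_l$ of $\widehat{\mathfrak g}$ as Kac does, reversing the order for $A^{(2)}_{2l}$. The null root is then $\delta=\sum a_i\alpha_i$ with $a_0=1$. Put $I=\{1,\dots,l\}$, $b_{ij}=(\alpha_i,\alpha_j)\in\mathbb Q$, $a_{ij}=2b_{ij}/b_{ii}$, $q_i=q^{b_{ii}/2}$ and $\mathcal Q_+=\sum_{i=0}^l\mathbb Z_{\ge0}\alpha_i$. Let $\bar{\mathcal P}$ be the weight lattice of the finite diagram $I$, let $\mathcal P=\bar{\mathcal P}\oplus\mathbb Z\delta$, and write $\bar\mu$ for the projection of $\mu$ to $\bar{\mathcal P}$.

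The algebra $U=U_q(\widehat{\mathfrak g})$ has Chevalley generators $u_i^\pm$ ($0\le i\le l$) and a Cartan part $U^0=\bigoplus_{\mu\in\mathcal P}\mathbf k\,t_\mu$. With $t_i=t_{\alpha_i}$, the relations are $t_0$-type group relations $t_\mu t_\nu=t_{\mu+\nu}$, the quantum Serre relations, and
$$t_\mu u_i^\pm t_\mu^{-1}=q^{\pm(\mu,\alpha_i)}u_i^\pm,\qquad [u_i^+,u_j^-]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}}.$$
We write $q^c=t_\delta$. The coproduct is $\Delta u_i^+=u_i^+\otimes1+t_i\otimes u_i^+$ and $\Delta u_i^-=u_i^-\otimes t_i^{-1}+1\otimes u_i^-$.

The Drinfeld pairing is non-degenerate for such $q$ [T], so $U$ has a universal $R$-matrix
$$\mathcal R=\Theta q^{-T},\qquad \Theta=\sum_{\beta\in\mathcal Q_+}\Theta_\beta,\quad \Theta_\beta\in U^+_\beta\otimes U^-_{-\beta},$$
with $\Theta_0=1$ and $\Theta_{\alpha_i}=-(q_i-q_i^{-1})u_i^+\otimes u_i^-$. Here $q^T$ acts as $t_\mu$ in one tensor factor when the other has weight $\mu$. Put $\Theta^+=\Theta$ and $\Theta^-=\Theta^{21}$. The identity $\Delta^{\rm op}(u)\mathcal R=\mathcal R\Delta(u)$ reads
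$$(u_i^\mp\otimes1+t_i^{\mp1}\otimes u_i^\mp)\,\Theta^\pm=\Theta^\pm(u_i^\mp\otimes1+t_i^{\pm1}\otimes u_i^\mp),\tag{2.1}$$
$$(1\otimes u_i^\pm+u_i^\pm\otimes t_i^{\pm1})\,\Theta^\pm=\Theta^\pm(1\otimes u_i^\pm+u_i^\pm\otimes t_i^{\mp1}).\tag{2.2}$$

Fix a finite-dimensional $U$-module $(\pi,V)$ of type 1, so that $V=\bigoplus_{\mu\in\bar{\mathcal P}}V_\mu$. Assume it is *non-trivial*, meaning that some weight is non-zero. By Weyl group invariance the weights span $\mathbb Q\bar{\mathcal P}$. Hence
$$\pi(t_\beta)\ne\pi(t_\beta^{-1})\ \text{ if }\bar\beta\neq0,\qquad \pi(u_i^\pm)\ne0.\tag{2.3}$$
On $\widehat V=V[z^{\pm1}]$ we let $u_0^\pm$ act with an extra factor $z^{\pm1}$, and we give $V_\mu z^n$ the weight $\mu+n\delta$. This action is also denoted by $\pi$.

### 2.2 Dynamical parameters

Let $\mathbb F$ be a commutative $U^0$-algebra with units $x_\mu$ ($\mu\in\bar{\mathcal P}$) satisfying $x_\mu x_\nu=x_{\mu+\nu}$. Put $y_\mu=x_\mu t_\mu^2$. In the notation of [K], $x_\mu=q^{2P_\mu}$ and $y_\mu=q^{2(P+h)_\mu}$. We make two assumptions.

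- The elements $1-q^rx_\beta$ and $1-q^ry_\beta$ are invertible for $r\in\mathbb Q$ and $0\ne\beta\in\bar{\mathcal P}$.
- The group $\bar{\mathcal P}^2$ acts on $\mathbb F$ by automorphisms $\tau_{\mu,\nu}$ with $x_\lambda\mapsto q^{2(\lambda,\nu)}x_\lambda$ and $t_\lambda\mapsto q^{(\lambda,\mu-\nu)}t_\lambda$. Thus $y_\lambda\mapsto q^{2(\lambda,\mu)}y_\lambda$.

Examples are the rational functions in $x_\mu,t_\mu$ and, for $\mathbf k=\mathbb C$, the meromorphic functions used in [K]. For an indeterminate $p$, we extend $x,y$ to $\mathcal P$ by $x_\delta=p^*=pq^{-2c}$ and $y_\delta=p$.

An *admissible algebra* is a $p$-adically complete, separated, $p$-torsion-free $\mathbf k[[p]]$-algebra $A$ with a homomorphism $\mathbb F\to A$ under which $q^c$ is central. Presentations are understood in this category. An element $a\in A$ has *type* $(\mu,\nu)$ if $a\phi=\tau_{\bar\mu,\bar\nu}(\phi)a$ for all $\phi\in\mathbb F$. This is the bigrading of an $H$-algebra.

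### 2.3 Matrices

A *matrix* is indexed by a weight basis of $\widehat V$ or $\widehat V\otimes\widehat V$ and has entries in $A$ or $A[p^{-1}]$. Subscripts $1,2$ indicate the tensor factor, and $M^{21}$ is the flip of $M$. The block $M_{\mu\nu}$ from weight $\nu$ to weight $\mu$ has *degree* $\mu-\nu$. A matrix is *periodic* if it commutes with $z$, that is, if it is a series in $z$ with coefficients in $\operatorname{End}V\otimes A$.

We use four diagonal matrices, whose values on weight $\mu$ are
$$\mathsf t:\ t_\mu,\qquad D:\ q^{(\mu,\mu)}x_\mu,\qquad \bar D:\ q^{-(\mu,\mu)}x_\mu,\qquad D':\ q^{(\mu,\mu)}y_\mu .$$
The definition of type gives the following rules.
$$\begin{aligned}
&M_{\mu\nu}\text{ of type }(\mu,\nu):&&\bar D_1M_2=M_2\bar D_1q^{-2T},\quad M_1D_2'=D_2'q^{2T}M_1;\\
&M_{\mu\nu}\text{ of type }(\mu-\nu,0):&&M_1\text{ commutes with }D_2,\ \bar D_2,\ \mathsf t_2q^T;\\
&M_{\mu\nu}\text{ of type }(0,\nu-\mu):&&M_1\text{ commutes with }D_2'.
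\end{aligned}\tag{2.4}$$

Choose an injective additive map $\mathrm{ht}:\mathcal P\to\mathbb R$ with all $\mathrm{ht}\,\alpha_i>0$ and with $\mathrm{ht}\,\delta>\mathrm{ht}(\mu-\nu)$ for all weights $\mu,\nu$ of $V$. We order weights and degrees by height. The heights of the degrees that occur form a discrete set. On $\widehat V\otimes\widehat V$ a degree is a point $(d_1,d_2)\in\mathbb R^2$, and $d_1+d_2$ is the *total degree*.

Let $\mathrm I,\mathrm{III},\mathrm{IV}$ be the closed quadrants, with $\mathrm{IV}=\{d_1\ge0\ge d_2\}$. Put
$$\Sigma_+=\{d_1\ge0,\ d_1+d_2\ge0\},\qquad \Sigma_-=\{d_2\le0,\ d_1+d_2\le0\}.$$
The matrices supported in any one of these five cones form a ring in which all sums are finite.

**Lemma 2.1.** *Let $M$ be supported in one of these cones $\Sigma$ and have invertible degree zero part. Then $M$ has an inverse supported in $\Sigma$. If $\Sigma\setminus\{0\}=S'\sqcup S''$, then $M=M'M''$ with $M'-1$ supported in $S'$ and $M''$ supported in $S''\cup\{0\}$.*

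*Proof.* Solve degree by degree, in the order given by a linear form positive on $\Sigma\setminus\{0\}$. ∎

We need two more rings. Put $m_-=\max(-m,0)$. A matrix lies in $\mathcal M_0$ if its entries of degree $(m,n)$ in $(z_1,z_2)$ lie in $p^{m_-+n_-}A$. It lies in $\mathcal M_1$ if they lie in $p^{\max(0,-m,-m-n)}A$. Both exponents are subadditive, and modulo $p^k$ matrix products are finite sums. So $\mathcal M_0\subset\mathcal M_1$ are associative rings, and $\mathcal M_0$ is stable under the flip. By subadditivity, the recursions in Lemma 2.1 preserve both rings whenever the inverse of the degree zero part has entries in $A$.

### 2.4 The elliptic dynamical $R$-matrix

For $u\in U$ of degree $\beta$, put $\varphi(u)=q^{(\beta,\beta)}x_\beta\,u\,t_\beta^2$. Let $J=J(P)=1+\sum_{\beta>0}J_\beta$, with $J_\beta$ of degree $(\beta,-\beta)$, be the solution of
$$J=(\varphi\otimes\mathrm{id})(q^T\mathcal R\,J).\tag{2.5}$$
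By recursion, $J_\beta$ is divisible by $x_\beta$, and its denominators have the form $1-q^rx_\gamma t_\gamma^2\otimes1$ with $\gamma\in\mathcal Q_+\setminus\{0\}$. The element $J^{-1}$ is the face type twistor of [JKOS1]; see also [ABRR]. The main theorem of [JKOS1] is the identity
$$(\Delta\otimes\mathrm{id})(J)\,J^{12}=(\mathrm{id}\otimes\Delta)(J)\,J^{23}(P+h^{(1)}).$$
Its proof uses only the quasi-triangularity of $\mathcal R$. In each degree it is an identity of rational functions, so it holds in our setting. As in [JKOS1], it follows that $\mathcal R(P)=(J^{21})^{-1}\mathcal RJ$ satisfies
$$\mathcal R^{12}(P+h^{(3)})\mathcal R^{13}(P)\mathcal R^{23}(P+h^{(1)})=\mathcal R^{23}(P)\mathcal R^{13}(P+h^{(2)})\mathcal R^{12}(P).\tag{2.6}$$
A shift by a weight $\mu$ multiplies $x_\lambda$ by $q^{2(\lambda,\mu)}$. A shift by $h$ in the factor $U$ replaces $x_\lambda$ by $y_\lambda$, and so $p^*$ by $p$. On $\widehat V\otimes\widehat V\otimes U$, all factors in (2.6) and in its derivation lie in $\mathcal M_1$, because $x_\beta$ divides $J_\beta$.

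The *elliptic dynamical $R$-matrix* $R(P)$ is the image of $\mathcal R(P)$ on $\widehat V\otimes\widehat V$. It is a series in $z_1/z_2$. We keep the letters $\mathcal R,\Theta,J$ for their images and put
$$J'=J(P+h),\qquad J^\circ=J(P-h^{(1)}-h^{(2)}).$$
Then $J'^{\pm1},J^{\circ\,\pm1}\in\mathcal M_0$ and $\mathcal R^{\pm1}\in\mathcal M_1$. Equation (2.5) says $JD_1J^{-1}=D_1q^T\mathcal R$. Shift $P$ in it, and note that $D_1'D_2'q^{2T}$ depends only on the total weight. This gives
$$J^\circ\bar D_1q^{-2T}J^{\circ\,-1}=\bar D_1q^{-T}\mathcal R,\qquad J'D_2'q^{2T}J'^{-1}=\mathcal R^{-1}q^TD_2'.\tag{2.7}$$

## 3 The Elliptic Quantum Algebras

### 3.1 $U_{q,p}(\widehat{\mathfrak g})$

In this subsection $\widehat{\mathfrak g}$ is untwisted. Put $\epsilon=q-q^{-1}$, $[n]=(q^n-q^{-n})/\epsilon$, $\delta(z)=\sum_{n\in\mathbb Z}z^n$ and $\gamma_n=q^{-c|n|}(1-p^{|n|})/(1-p^{*|n|})$.

**Definition 3.1** ([FKO]). The admissible algebra $U_{q,p}(\widehat{\mathfrak g})$ is generated by the coefficients of currents $e_i(z)$, $f_i(z)$, elements $\alpha_{i,n}$ ($n\neq0$) and units $\kappa_i$, for $i\in I$. Their types are $(0,\alpha_i)$, $(\alpha_i,0)$, $(0,0)$ and $(\alpha_i,\alpha_i)$ respectively. The $\kappa_i$ commute with all these generators, and
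$$\begin{gathered}[\alpha_{i,m},\alpha_{j,n}]=\delta_{m+n,0}\tfrac{[b_{ij}m][cm]}{m}\gamma_m,\\ [\alpha_{i,m},e_j(z)]=\tfrac{[b_{ij}m]}{m}\gamma_mz^me_j(z),\qquad [\alpha_{i,m},f_j(z)]=-\tfrac{[b_{ij}m]}{m}z^mf_j(z),\end{gathered}\tag{3.1}$$
$$[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\big(\delta(q^{-c}z/w)\psi_i^-(w)-\delta(q^cz/w)\psi_i^+(w)\big),\tag{3.2}$$
$$(z-q^{\pm b_{ij}}w)\langle o_i(z)o_j(w)\rangle=(q^{\pm b_{ij}}z-w)\langle o_j(w)o_i(z)\rangle,\tag{3.3}$$
$$\operatorname{Sym}_{z_1,\dots,z_a}\sum_{s=0}^a(-1)^s\begin{bmatrix}a\\ s\end{bmatrix}_{q_i}\langle o_i(z_1)\cdots o_i(z_s)\,o_j(w)\,o_i(z_{s+1})\cdots o_i(z_a)\rangle=0.\tag{3.4}$$
Here $o=e$ with the upper sign or $o=f$ with the lower sign, and in (3.4) $i\ne j$ and $a=1-a_{ij}$. The bracket $\langle\ \rangle$ multiplies a product by one factor for each pair in which $o_i(z)$ stands to the left of $o_j(w)$. That factor is
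$$\frac{(p^*q^{b_{ij}}w/z;p^*)_\infty}{(p^*q^{-b_{ij}}w/z;p^*)_\infty}\ \text{ for }e,\qquad \frac{(pq^{-b_{ij}}w/z;p)_\infty}{(pq^{b_{ij}}w/z;p)_\infty}\ \text{ for }f.$$
Finally,
$$\psi_i^+(w)=\kappa_it_i^{-1}\exp\Big(-\epsilon\sum_{n>0}\frac{\alpha_{i,-n}w^n}{1-p^n}\Big)\exp\Big(\epsilon\sum_{n>0}\frac{p^n\alpha_{i,n}w^{-n}}{1-p^n}\Big),$$
$$\psi_i^-(w)=\kappa_it_i\exp\Big(-\epsilon\sum_{n>0}\frac{p^n\alpha_{i,-n}w^n}{1-p^n}\Big)\exp\Big(\epsilon\sum_{n>0}\frac{\alpha_{i,n}w^{-n}}{1-p^n}\Big).$$

In the notation of [FKO], $K_i^\pm=\kappa_it_i^{\mp1}$. We read the $q^{\pm2}$ in their Serre relations as $q^{\pm b_{ii}}$, and we omit the grading element $d$.

### 3.2 $E_{q,p}(\widehat{\mathfrak g},V)$

From now on $\widehat{\mathfrak g}$ is arbitrary.

**Definition 3.2.** An *$L$-operator* over an admissible algebra $A$ is a periodic matrix $L=\sum_{n\in\mathbb Z}L_{(n)}z^{-n}$ with the following properties.

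- **(L1)** $L_{(n)}=p^{\max(n,0)}\bar L_{(n)}$ with $\bar L_{(n)}\in\operatorname{End}V\otimes A$.
- **(L2)** $L_{\mu\nu}$ has type $(\mu,\nu)$.
- **(L3)** $R(P+h)\,L_1L_2=L_2L_1\,R(P-h^{(1)}-h^{(2)})$ in $\mathcal M_1$.
- **(L4)** For each weight $\lambda$ of $V$, the submatrix of $L_{(0)}$ formed by the weights $\ge\lambda$ is invertible.

The algebra $E_{q,p}(\widehat{\mathfrak g},V)$ is the admissible algebra generated by the entries of the $\bar L_{(n)}$ and of the inverses in (L4), subject to these relations.

*Remark.* For the vector representation of type $A$, the shift on the right of (L3) has no effect, and $R$ agrees with the matrix of [K] up to gauge [K06]. Division by $p$ and the invertibility of the diagonal Gauss components are used in [K] as well. We have made both part of the definition.

### 3.3 The algebra $\mathcal B_V$ and its $L$-operator

Let $\mathbf G_V$ be the algebraic group of weight-preserving $g\in GL(V)$ such that
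$$g\,\pi(u_i^\pm)\,g^{-1}=\kappa_i^{\pm1}\pi(u_i^\pm)\qquad(0\le i\le l)\tag{3.5}$$
for some scalars $\kappa_i$. Group schemes are reduced in characteristic $0$, so these equations present the coordinate ring $\mathbf k[\mathbf G_V]$. We regard $g$ as a matrix over this ring and $\kappa_i$ as an element of it. The ring is graded by giving degree $\mu$ to the entries of $g|_{V_\mu}$.

Choose a basis $\{\varepsilon_s\}$ of $\operatorname{End}_UV$ and commuting variables $\eta_{n,s}$ ($n\ne0$) of degree $0$. Put
$$\mathcal Z_V=\mathbf k[\mathbf G_V]\otimes\mathbf k[\eta_{n,s}],\qquad \eta_{(n)}=\sum_s\varepsilon_s\otimes\eta_{n,s},$$
$$\eta^+(z)=1+\sum_{n>0}\eta_{(n)}z^n,\qquad \eta^-(z)=1+\sum_{n>0}p^n\eta_{(-n)}z^{-n}.$$

**Definition 3.3.** Let $\mathcal B_V=(\mathbb F\otimes_{U^0}U\otimes\mathcal Z_V)[[p]]$, with the following crossed product multiplication. The factors $U$ and $\mathcal Z_V$ commute. An element of $U$ of degree $\beta$ has type $(-\beta,0)$, and an element of $\mathcal Z_V$ of degree $\mu$ has type $(\mu,\mu)$.

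Let $\hat g$ act on $Vz^n$ as $q^{cn}g$.

**Proposition 3.4.** *The following matrix is an $L$-operator over $\mathcal B_V$:*
$$\mathbb L=\eta^-(z)\,\eta^+(z)\,(\pi\otimes\mathrm{id})\mathcal R(P)\;\hat g .$$

*Proof.* The series $\eta^\pm$ commute with $\pi(U)$, so
$$\mathbb L=\big[\eta^-(J^{21})^{-1}\big]\cdot\big[\eta^+\Theta\,(\mathsf t^{-1}J\mathsf t)\,(\mathsf t^{-1}\hat g)\big].\tag{3.6}$$
Both brackets are periodic and satisfy (L1). The first is $1$ plus terms of negative degree. The second is the invertible matrix $\mathsf t^{-1}\hat g$ plus terms of positive degree. This gives (L4) modulo $p$, and hence (L4). Property (L2) is immediate.

For (L3), we have $\hat g_1\mathcal R^{23}(P)=\mathcal R^{23}(P+h^{(1)})\hat g_1$. By (3.5), $\hat g_1\hat g_2$ commutes with every $\Theta_\beta$. Hence $\hat g_1\hat g_2R(P-h^{(1)}-h^{(2)})=R(P)\hat g_1\hat g_2$. After the factors $\eta^\pm$ are moved to the left and the factors $\hat g$ to the right, (L3) becomes (2.6). ∎

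## 4 Removing the Dynamical Parameters

In this section $L$ is an $L$-operator over an arbitrary admissible algebra $A$.

### 4.1 Gauss components

**Lemma 4.1.** *There is a unique factorization $L=XKY$ into periodic matrices satisfying (L1), where $X-1$ has negative degrees, $K$ is invertible of degree zero, and $Y-1$ has positive degrees. The blocks $X_{\mu\nu},K_{\mu\mu},Y_{\mu\nu}$ have types $(\mu-\nu,0)$, $(\mu,\mu)$, $(0,\nu-\mu)$.*

*Proof.* Block elimination and (L4) give $L_{(0)}=X_0K_0Y_0$. Filter the ring of periodic matrices satisfying (L1) by giving $p^az^m$ the order $2a+m$. This filtration is complete, and $X_0^{-1}L(K_0Y_0)^{-1}=1+M$ with $M$ of order at least $1$.

Split $M=M_{<0}+M_{\ge0}$ by degree. Then $(1+M_{<0})^{-1}(1+M)(1+M_{\ge0})^{-1}-1$ has at least twice the order of $M$. Iteration gives the factorization. If $\tilde X\tilde K\tilde Y$ is another one, then $\tilde X^{-1}X=\tilde K\tilde Y(KY)^{-1}$, and comparing degrees shows that both sides equal $1$.

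If the blocks $M_{\mu\nu}$ of an invertible matrix have type $(\mu,\nu)$, then $(M^{-1})_{\nu\mu}$ has type $(-\mu,-\nu)$. The stated types follow through each step of the construction. ∎

Put $L_+=KY$ and define
$$Z^+=L_+\bar DL_+^{-1},\qquad Z^-=X^{-1}D'X,\qquad \ell^\pm=Z^\pm(D\mathsf t)^{-1},$$
$$\Lambda^+=\ell^+\mathsf t,\qquad\Lambda^-=(\ell^-)^{-1}\mathsf t.$$

**Lemma 4.2.** *The matrices $\Lambda^\pm$ are periodic, with entries in $A$, and $\Lambda^\pm_{\mu\nu}$ has type $(\mu-\nu,0)$. The matrix $\Lambda^+-1$ has positive degrees and $\Lambda^--1$ has negative degrees. The triple $(K,\Lambda^+,\Lambda^-)$ determines $L$.*

*Proof.* We have $K\bar D=DK$ and
$$\Lambda^+=L_+\cdot\bar DL_+^{-1}D^{-1},\qquad \Lambda^-=\mathsf t^{-1}(D'X^{-1}D'^{-1})X\mathsf t.$$
Conjugation by $D$ or $\bar D$ sends $z$ to $p^*z$, and conjugation by $D'$ sends $z$ to $pz$. Together with (L1), this proves the first two statements.

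For the last, put $\check Y=L_+K^{-1}$. Then $Z^+\check Y=\check YD$ and $D'X=XZ^-$. In degree $\pm\beta$ with $\beta>0$, these equations express $(1-q^rx_\beta)\check Y_{\mu\nu}$ and $(1-q^ry_\beta)X_{\mu\nu}$ through $Z^\pm$ and blocks of smaller absolute degree. The two scalar factors are units in $\mathbb F[[p]]$. ∎

### 4.2 The product of two $L$-operators

Put $W=J'L_1L_2J^{\circ\,-1}\in\mathcal M_0$. Then (L3) is equivalent to
$$\mathcal RW=W^{21}\mathcal R.\tag{4.1}$$
Lemma 2.1 for $\Sigma_+$ gives
$$L_{+1}L_{+2}J^{\circ\,-1}=BG,\tag{4.2}$$
with $B-1$ supported in $\Sigma_+\cap\{d_2<0\}$ and $G$ supported in $\mathrm I$. Put $H=WG^{-1}$.

**Proposition 4.3.** *The matrix $H$ is supported in $\mathrm{III}$, and*
$$\mathcal RG=G^{21}\mathcal R,\qquad \mathcal RH=H^{21}\mathcal R.\tag{4.3}$$
*Moreover*
$$G|_{d_1=0}=K_1L_{+2},\quad G|_{d_2=0}=q^{-T}K_2L_{+1}q^T,\quad H|_{d_2=0}=X_1,\quad H|_{d_1=0}=q^{-T}X_2q^T.\tag{4.4}$$

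*Proof.* Lemma 2.1 for $\Sigma_-$ gives $J'X_1X_2=H_0N_0$, with $H_0$ supported in $\mathrm{III}$ and $N_0-1$ in $\Sigma_-\cap\{d_1>0\}$. Then
$$W=H_0NG,\qquad N=N_0\,(X_2^{-1}L_{+1}X_2L_{+1}^{-1})\,B,$$
and $N-1$ is supported in $\{d_1\ge0,\ d_2<0\}$. All these factors and their inverses lie in $\mathcal M_0$, so we may compute in $\mathcal M_1$.

Equation (4.1) becomes
$$\mathcal XN=N^{21}\mathcal Y,\qquad \mathcal X=(H_0^{21})^{-1}\mathcal RH_0,\qquad \mathcal Y=G^{21}\mathcal RG^{-1}.$$
Here $\mathcal X$ is supported in $\Sigma_-$, and its part of total degree zero is $\mathcal R$. The matrix $\mathcal Y$ is supported in $\Sigma_+$. Factor $\mathcal Y=\mathcal Y'\mathcal Y''$, with $\mathcal Y'$ supported in $\mathrm I$ and $\mathcal Y''-1$ in $\Sigma_+\cap\{d_2<0\}$. Then
$$N^{21}\mathcal Y'=\mathcal XN\mathcal Y''^{-1}.$$
The left side has $d_2\ge0$ and the right side has $d_2\le0$. So both equal $M=\mathcal X|_{d_2=0}$. This matrix has $d_1\le0$, and its degree zero part is $q^{-T}$.

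Now $\mathcal Y'=(N^{21})^{-1}M$ has $d_1\le0$, and its part with $d_1=0$ is $q^{-T}$. It also has $d_1\ge0$, so $\mathcal Y'=q^{-T}$. Hence $N^{21}=Mq^T$, which shows that $N$ and $H=H_0N$ are supported in $\mathrm{III}$.

It follows that $\mathcal Y''=M^{-1}\mathcal XN$ has total degrees $\le0$, with part $q^T\mathcal R$ in total degree zero. It also has total degrees $\ge0$, so $\mathcal Y''=q^T\mathcal R$ and $\mathcal Y=\mathcal R$. This is the first identity in (4.3). The second follows from (4.1).

The first and third formulas in (4.4) are read off from the factorizations. For the other two, take the $d_1=0$ part of the first identity in (4.3) and the $d_2=0$ part of the second, and flip. ∎

### 4.3 The trigonometric relations

**Theorem 4.4.** *For $(\varepsilon,\varepsilon')=(+,+),(-,-),(+,-)$,*
$$\mathcal R\,\ell_1^\varepsilon\ell_2^{\varepsilon'}=\ell_2^{\varepsilon'}\ell_1^\varepsilon\,\mathcal R.\tag{4.5}$$
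*Moreover $\mathcal RK_1K_2=K_2K_1\mathcal R$, and the entries of $\mathsf tK$ commute with those of $\ell^\pm$.*

*Proof.* Each computation below takes place in one of the five cones, over $A[p^{-1}]$, so all sums are finite.

*1) The matrix $Z^+$.* We work in $\Sigma_+$. By (2.4), $Z_1^+L_{+1}L_{+2}=L_{+1}L_{+2}\bar D_1q^{-2T}$. By (4.2) and (2.7), this says $Z_1^+BG=BG\bar D_1q^{-T}\mathcal R$. Using (4.3), we obtain
$$B^{-1}Z_1^+B\,\mathcal R^{-1}=G\,\bar D_1q^{-T}(G^{21})^{-1}.$$
The left side has $d_2\le0$ and the right side has $d_2\ge0$. So each equals its $d_2=0$ part. Computing that part on both sides, with (4.4), gives
$$B^{-1}Z_1^+B\,\mathcal R^{-1}=G\bar D_1q^{-T}(G^{21})^{-1}=Z_1^+q^T=q^{-T}K_2Z_1^+K_2^{-1}.\tag{4.6}$$

*2) The matrix $Z^-$.* Put $\Gamma=Y_1X_2L_{+1}^{-1}B$, which is supported in $\mathrm{IV}$ and has $\Gamma|_{d_1=0}=X_2K_1^{-1}$. We have $H=J'X_1K_1\Gamma$ in $\mathcal M_0$. Hence $\Gamma$ is also supported in $\Sigma_-$, and we work there. By (2.7) and (2.4),
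$$\mathcal R^{-1}q^TD_2'H=J'D_2'q^{2T}X_1K_1\Gamma=H\,\Gamma^{-1}D_2'\Gamma.$$
By (4.3), $(H^{21})^{-1}q^TD_2'H=\mathcal R\Gamma^{-1}D_2'\Gamma$. The left side has $d_1\le0$ and the right side has $d_1\ge0$. As before, we conclude
$$(H^{21})^{-1}q^TD_2'H=\mathcal R\,\Gamma^{-1}D_2'\Gamma=Z_2^-q^T=q^{-T}K_1Z_2^-K_1^{-1}.\tag{4.7}$$

*3) The relations (4.5).* We first prove
$$\mathcal R\,Z_1^\varepsilon q^TZ_2^{\varepsilon'}q^T=Z_2^{\varepsilon'}q^TZ_1^\varepsilon q^T\,\mathcal R.\tag{4.8}$$
From (4.6) and its flip,
$$G\,\bar D_1\bar D_2q^{-2T}=Z_1^+q^TZ_2^+q^T\,G,\qquad G^{21}\bar D_1\bar D_2q^{-2T}=Z_2^+q^TZ_1^+q^T\,G^{21}.$$
The matrix $\bar D_1\bar D_2q^{-2T}$ depends only on the total weight, so it commutes with $\mathcal R$. Then (4.3) gives (4.8) for $(+,+)$.

Similarly, (4.7) and its flip give $D_1'D_2'q^{2T}H=HZ_1^-q^TZ_2^-q^T$ and the flip of this identity. Then (4.3) gives the case $(-,-)$.

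For $(+,-)$ we work in $\mathrm{IV}$. By (2.4),
$$\Gamma\,(B^{-1}Z_1^+B)\,\Gamma^{-1}=Y_1X_2\bar D_1X_2^{-1}Y_1^{-1}=Y_1\bar D_1Y_1^{-1},$$
and this commutes with $D_2'$. Therefore $B^{-1}Z_1^+B=Z_1^+q^T\mathcal R$ commutes with $\Gamma^{-1}D_2'\Gamma=\mathcal R^{-1}Z_2^-q^T$. This is (4.8) for $(+,-)$.

Finally, (2.4) gives
$$Z_1^\varepsilon q^TZ_2^{\varepsilon'}q^T=\ell_1^\varepsilon\ell_2^{\varepsilon'}\cdot D_1D_2\mathsf t_1\mathsf t_2q^{2T}.$$
The last factor depends only on the total weight. So (4.8) is equivalent to (4.5).

*4) The matrix $K$.* The part of total degree zero of $\mathcal RG=G^{21}\mathcal R$ is $\mathcal RK_1K_2=K_2K_1\mathcal R$. By (4.6) and (4.7), $K_2Z_1^\pm K_2^{-1}=q^TZ_1^\pm q^T$. Also $K_2D_1K_2^{-1}=D_1q^{2T}$, and $K_2$ commutes with $\mathsf t_1$. Hence
$$K_2\ell_1^\pm K_2^{-1}=q^T\ell_1^\pm q^{-T}=\mathsf t_2^{-1}\ell_1^\pm\mathsf t_2 .\qquad∎$$

## 5 The Trigonometric $RLL$ Relations

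**Lemma 5.1.** *Let $M\in\operatorname{End}V$.*

*(a) If $[\pi(u_i^\mp),M]=\pi(t_i^{\pm1})M'$ with $M'\in\operatorname{End}_UV$, then $M'=0$.*

*(b) If $M$ is homogeneous and commutes with all $\pi(u_i^-)$, or with all $\pi(u_i^+)$, then $M\in\operatorname{End}_UV$.*

*Proof.* (a) Decompose $V=\bigoplus_nV(n)\otimes W_n$ under the $i$-th copy of $U_{q_i}(\mathfrak{sl}_2)$, with $\dim V(n)=n+1$. Then $M'=\bigoplus 1\otimes M_n'$. The partial trace over $V(n)$ of the $n$-th diagonal block gives $[n+1]_{q_i}M_n'=0$.

(b) In the first case, $M$ is killed by all $u_i^-$ in the finite-dimensional adjoint module $\operatorname{End}V$. Its weight $\beta$ therefore satisfies $(\beta,\alpha_i)\le0$ for all $i$. Since $\sum a_i(\beta,\alpha_i)=0$, all these numbers vanish. So $M$ is killed by the $u_i^+$ too, and it is invariant. The second case follows by the automorphism $u_i^\pm\mapsto u_i^\mp$, $t_\mu\mapsto t_\mu^{-1}$. ∎

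**Theorem 5.2.** *Let $A$ be any $\mathbf k$-algebra with a homomorphism $U^0\to A$. Let $\Lambda^\pm=1+\sum_{\pm\beta>0}\Lambda^\pm_\beta$ be periodic matrices, with $\Lambda_\beta^\pm$ of degree $\beta$ and $\Lambda_\beta^\pm t_\lambda=q^{(\lambda,\beta)}t_\lambda\Lambda^\pm_\beta$. Suppose that $\ell^+=\Lambda^+\mathsf t^{-1}$ and $\ell^-=\mathsf t(\Lambda^-)^{-1}$ satisfy (4.5).*

*Then there are a unique homomorphism $\psi:U\to A$ extending $U^0\to A$ and unique series $\zeta^\pm\in1+z^{\pm1}(\operatorname{End}_UV\otimes A)[[z^{\pm1}]]$ such that*
$$\Lambda^\pm=(\pi\otimes\psi)(\Theta^\pm)\,\zeta^\pm(z).$$
*The entries of $\zeta^+$ and $\zeta^-$ commute with one another and with $\psi(U)$.*

*Proof.* Invert and flip the relation $(-,-)$, and write the relation $(+,-)$ as $(\ell_2^-)^{-1}\mathcal R\ell_1^+=\ell_1^+\mathcal R(\ell_2^-)^{-1}$. Moving all diagonal factors to the right turns (4.5) into
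$$\Theta^\pm\Big(\sum_\beta(\Lambda^\pm_\beta)_1\,\pi(t_\beta^{-1})_2\Big)\Lambda_2^\pm=\Lambda_2^\pm\Big(\sum_\beta(\Lambda^\pm_\beta)_1\,\pi(t_\beta)_2\Big)\Theta^\pm,\tag{5.1}$$
$$\Lambda_2^-\Big(\sum_\gamma\Theta_\gamma t_\gamma\Big)\Lambda_1^+=\Lambda_1^+\Big(\sum_\gamma\Theta_\gamma t_\gamma^{-1}\Big)\Lambda_2^- .\tag{5.2}$$
Here $\Lambda^\pm_0=1$, and $t_\gamma\in A$ in (5.2).

*1) Support.* The component of degree $(\beta,0)$ of (5.1) expresses $(\Lambda^\pm_\beta)_1\pi(t_\beta^{-1}-t_\beta)_2$ as a sum of terms, each containing some $\Lambda^\pm_{\beta\mp\gamma}$ with $\gamma\in\mathcal Q_+\setminus\{0\}$. If $\pm\beta>0$ and $\pm\beta\notin\mathcal Q_+$, then $\bar\beta\neq0$. By (2.3) and induction on the height, $\Lambda^\pm$ is supported in $\pm\mathcal Q_+$.

*2) Generators.* For $\beta=\pm\alpha_i$, that component reads
$$(\Lambda^\pm_{\pm\alpha_i})_1\,\pi(t_i^{\mp1}-t_i^{\pm1})_2=(q_i-q_i^{-1})\,\pi(u_i^\pm)_1\,[\pi(u_i^\mp),\Lambda^\pm_{\pm\alpha_i}]_2 .$$
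By (2.3), there are unique elements $w_i^\mp\in A$ with
$$\Lambda^\pm_{\pm\alpha_i}=-(q_i-q_i^{-1})\,\pi(u_i^\pm)\otimes w_i^\mp.\tag{5.3}$$
Take the component of (5.1) of degree $\pm\alpha_i$ in the first factor. Take also the components of (5.2) of degree $-\alpha_i$ in the second factor and of degree $\alpha_i$ in the first. Omitting $\pi$, we obtain
$$(u_i^\mp\otimes1+t_i^{\mp1}\otimes w_i^\mp)\,\Lambda^\pm=\Lambda^\pm(u_i^\mp\otimes1+t_i^{\pm1}\otimes w_i^\mp),\tag{5.4}$$
$$(1\otimes w_i^\pm+u_i^\pm\otimes t_i^{\pm1})\,\Lambda^\pm=\Lambda^\pm(1\otimes w_i^\pm+u_i^\pm\otimes t_i^{\mp1}).\tag{5.5}$$

*3) Relations.* The $w_i^\pm$ commute with the $t_\lambda$ as the $u_i^\pm$ do, by hypothesis. The component of degree $\alpha_j$ of (5.5), with the upper sign, is
$$[w_i^+,w_j^-]=\delta_{ij}\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}}.$$

Let $S$ be the Serre polynomial of degree $\beta=(1-a_{ij})\alpha_i+\alpha_j$. It is skew-primitive before any Serre relation is imposed [Ja, Lemma 4.10], and it is invariant under $q\mapsto q^{-1}$. Hence, for either choice of exponent,
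$$S(u\otimes1+t^{\pm1}\otimes w)=S(u)\otimes1+t_\beta^{\pm1}\otimes S(w).$$
Since $S(u^\mp)=0$, relation (5.4) gives
$$\big(t_\beta^{\mp1}\otimes S(w^\mp)\big)\Lambda^\pm=\Lambda^\pm\big(t_\beta^{\pm1}\otimes S(w^\mp)\big).$$
In degree zero this is $\pi(t_\beta-t_\beta^{-1})\otimes S(w^\mp)=0$. We have $(\beta,\alpha_i)=b_{ii}(2-a_{ij})/2>0$, so $\bar\beta\neq0$, and $S(w^\mp)=0$ by (2.3).

Thus $u_i^\pm\mapsto w_i^\pm$ defines $\psi$. Its uniqueness follows from (5.3).

*4) The series $\zeta^\pm$.* Put $\zeta^\pm=(\pi\otimes\psi)(\Theta^\pm)^{-1}\Lambda^\pm$. By (2.1) and (2.2), $\zeta^\pm$ commutes with the operators that stand to the right of $\Lambda^\pm$ in (5.4) and (5.5). We treat $\zeta=\zeta^+$; the other sign is symmetric. From (5.4),
$$[\pi(u_i^-),\zeta_\beta]=-[\pi(t_i)\otimes w_i^-,\zeta_{\beta-\alpha_i}].$$
Assume inductively that the components of height less than $\mathrm{ht}\,\beta$ lie in $\operatorname{End}_UV\otimes A$, up to a power of $z$. Then the right side is $-\pi(t_i)[w_i^-,\zeta_{\beta-\alpha_i}]$, and both sides vanish by Lemma 5.1(a). By Lemma 5.1(b), $\zeta_\beta$ lies in $\operatorname{End}_UV\otimes A$ up to a power of $z$. In particular it vanishes unless $\beta\in\mathbb Z\delta$.

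So $\zeta$ has the stated form, and its entries commute with the $w_i^-$ and the $t_\lambda$. It therefore commutes with $u_i^+\otimes t_i^{-1}$, and by (5.5) with $w_i^+$.

Finally, $(\pi\otimes\psi)(\Theta^\pm)$ satisfy (5.1) and (5.2), by the Yang–Baxter equation. Substitute $\Lambda^\pm=(\pi\otimes\psi)(\Theta^\pm)\zeta^\pm$ into (5.1) and (5.2) and cancel. What remains is $[\zeta_1^\pm,\zeta_2^\pm]=0=[\zeta_1^+,\zeta_2^-]$. ∎

## 6 Isomorphism Between $U_{q,p}(\widehat{\mathfrak g})$ and $E_{q,p}(\widehat{\mathfrak g},V)$

By Proposition 3.4, $L\mapsto\mathbb L$ defines a homomorphism $\Phi:E_{q,p}(\widehat{\mathfrak g},V)\to\mathcal B_V$.

**Theorem 6.1.** *Let $\widehat{\mathfrak g}$ be any affine Lie algebra, $q$ not a root of unity, and $V$ any non-trivial finite-dimensional $U_q(\widehat{\mathfrak g})$-module of type 1. Then $\Phi$ is an isomorphism. In particular, as a left $\mathbb F[[p]]$-module,*
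$$E_{q,p}(\widehat{\mathfrak g},V)\cong(\mathbb F\otimes U^-\otimes U^+\otimes\mathcal Z_V)[[p]].$$

*Proof.* *1) The triple attached to $\mathbb L$.* The two brackets in (3.6) are $X$ and $L_+$. On $\widehat V\otimes U$, equation (2.5) and its flip read
$$JDJ^{-1}=D\mathsf t\,\mathcal R,\qquad J^{21}D'(J^{21})^{-1}=(\mathcal R^{21})^{-1}D\mathsf t.$$
For the second identity, note that $\mathrm{id}\otimes\varphi$ acts on the terms involved as $M\mapsto D'^{-1}MD'$. Using also $\hat g\bar D=D\hat g$, we find $K=\mathsf t^{-1}\hat g$ and $\Lambda^\pm=\Theta^\pm\zeta^\pm$, where
$$\zeta^+(z)=\eta^+(z)\,\eta^+(p^*z)^{-1},\qquad \zeta^-(q^cz)=\eta^-(pz)^{-1}\eta^-(z).\tag{6.1}$$
Since $1-p^n$ and $1-p^{*n}$ are units, (6.1) can be solved recursively and uniquely for $\eta^\pm$ in terms of $\zeta^\pm$.

*2) The inverse map.* Apply Theorems 4.4 and 5.2 to the $L$-operator of $E=E_{q,p}(\widehat{\mathfrak g},V)$. We obtain $\psi:U\to E$ and series $\zeta^\pm$. By Lemma 4.2, $\psi(u_i^\pm)$ has type $(\mp\alpha_i,0)$, and the entries of $\zeta^\pm$ have type $(0,0)$. Define $\eta^\pm$ by (6.1), and define $g$ by $\hat g=\mathsf tK$. The entries of $g|_{V_\mu}$ have type $(\mu,\mu)$. By Theorem 4.4, they commute with $\psi(U)$ and with the entries of $\zeta^\pm$.

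Consider the relation $\mathcal RK_1K_2=K_2K_1\mathcal R$. In degree zero it says that the entries of $g$ commute with one another. In degree $(\alpha_i,-\alpha_i)$ it says
$$g\pi(u_i^+)g^{-1}\otimes g\pi(u_i^-)g^{-1}=\pi(u_i^+)\otimes\pi(u_i^-).$$
Apply, in each tensor factor in turn, a linear form equal to $1$ on $\pi(u_i^\pm)$. This gives (3.5) with a unit $\kappa_i$. Hence these data define a homomorphism $\Psi:\mathcal B_V\to E$.

*3) The two compositions.* By 1), the $L$-operators $\Psi(\mathbb L)$ and $L$ have the same triple $(K,\Lambda^+,\Lambda^-)$. They are equal by Lemma 4.2, so $\Psi\Phi=\mathrm{id}$.

Conversely, $\Phi$ sends the triple of $L$ to that of $\mathbb L$. By the uniqueness in Theorem 5.2 and in (6.1), $\Phi\Psi$ fixes $U$, $g$ and $\eta^\pm$. So $\Phi\Psi=\mathrm{id}$.

The last assertion follows from the triangular decomposition of $U$. ∎

For untwisted $\widehat{\mathfrak g}$, let $U_{q,p}(\widehat{\mathfrak g},V)$ be obtained from $U_{q,p}(\widehat{\mathfrak g})$ by adjoining $\mathcal Z_V$. Its elements have the types of Definition 3.3 and commute with $e_i(z),f_i(z),\alpha_{i,n}$. The two meanings of $\kappa_i$ ($i\in I$) are identified.

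**Theorem 6.2.** *Let $\widehat{\mathfrak g}$ be untwisted and $q$ transcendental over $\mathbb Q$. For every non-trivial $V$ there is a type-preserving isomorphism of topological algebras over $\mathbb F[[p]]$,*
$$U_{q,p}(\widehat{\mathfrak g},V)\cong E_{q,p}(\widehat{\mathfrak g},V).$$
*Its restriction to $U_{q,p}(\widehat{\mathfrak g})$ is injective.*

*Proof.* Proposition A.1 identifies $U_{q,p}(\widehat{\mathfrak g},V)$ with $\mathcal B_V$, and Theorem 6.1 applies. The group $\mathbf G_V$ contains the image of the torus $\operatorname{Hom}(\bar{\mathcal P},\mathbf k^\times)$. So the $\kappa_i$ ($i\in I$) are algebraically independent in $\mathcal Z_V$, which gives injectivity. ∎

**Corollary 6.3.** *In Theorem 6.2, suppose that $V$ is irreducible and not isomorphic to its twist by $u_0^\pm\mapsto a^{\pm1}u_0^\pm$ for any $a\ne1$. Let $\lambda$ be a weight of $V$. Then $E_{q,p}(\widehat{\mathfrak g},V)$ is obtained from $U_{q,p}(\widehat{\mathfrak g})$ by adjoining free central variables $\eta_n$ ($n\neq0$) and one unit $\kappa_*$ of type $(\lambda,\lambda)$ commuting with the generators in Definition 3.1. If $\lambda=0$, then $\kappa_*$ is central and*
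$$E_{q,p}(\widehat{\mathfrak g},V)/\langle\kappa_*-1,\ \eta_n\rangle\cong U_{q,p}(\widehat{\mathfrak g}).$$

*Proof.* By Schur's lemma, $\operatorname{End}_UV=\mathbf k$. The group $\mathbf G_V$ contains the torus acting on the weight $\lambda+\sum_{i\in I}n_i\alpha_i$ by $\kappa_*\prod\kappa_i^{n_i}$. Modulo this torus, any $g\in\mathbf G_V$ has $\kappa_i=1$ for $i\in I$. Then $g$ identifies $V$ with its twist by $\kappa_0$. So $\kappa_0=1$ and $g$ is a scalar. Thus $\mathbf G_V$ equals the torus. ∎

The hypothesis holds for all fundamental modules, by the classification by Drinfeld polynomials [CP]. For $E_8$, $F_4$ and $G_2$ one can always take $\lambda=0$. For the vector representation of type $A$, the series $\eta^-\eta^+$ plays the role of the central series $K(z)$ of [K].

*Remarks.*

1. If $V$ is trivial, then $R=1$ and $E_{q,p}(\widehat{\mathfrak g},V)$ is commutative. So Theorem 6.1 covers exactly the modules for which it can hold.
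2. All maps above preserve the grading by the $\delta$-degree. The element $d$ can therefore be adjoined on both sides.
3. Our isomorphism reaches the elliptic currents through the Chevalley generators (5.3). Unlike [K] in type $A$, we do not write the currents as differences of Gauss components. We also make no statement about coproducts, or about currents in the twisted case.

## Appendix A: The Elliptic Currents

Let $\widehat{\mathfrak g}$ be untwisted and $q$ transcendental. By [Dr, Be, Da], $U$ is presented by $U^0$, elements $a_{i,n}$, and the coefficients of currents $\xi_i^\pm(z)$ of finite weight $\pm\alpha_i$. The relations are (3.1)–(3.4) with $p=p^*=0$ and $\kappa_i=1$, where $a,\xi^+,\xi^-$ replace $\alpha,e,f$. The following change of generators is that of [JKOS2]. Its reduction modulo $p$ is shown to be an isomorphism in [FKO].

**Proposition A.1.** *With the types of Definition 3.3,*
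$$U_{q,p}(\widehat{\mathfrak g})\cong\big(\mathbb F\otimes_{U^0}U\otimes\mathbf k[\kappa_i^{\pm1}:i\in I]\big)[[p]].$$

*Proof.* For $n>0$ put $A_n=-\epsilon q^{cn}p^{*n}/(1-p^{*n})$ and $B_n=\epsilon p^n/(1-p^n)$. Define
$$v_i^+(z)=\exp\sum_{n>0}A_na_{i,-n}z^n,\qquad v_i^-(z)=\exp\sum_{n>0}B_na_{i,n}z^{-n},$$
$$\alpha_{i,n}=a_{i,n},\quad\alpha_{i,-n}=\frac{1-p^n}{1-p^{*n}}a_{i,-n},\quad e_i(z)=v_i^+(z)\xi_i^+(z)\kappa_i,\quad f_i(z)=\xi_i^-(z)v_i^-(z).$$
Since $p^n$ divides $A_n$ and $B_n$, this substitution converges and is invertible in any admissible algebra. It remains to show that the two sets of relations are equivalent. We use the identities
$$1+A_n[cn]=\frac{1-p^n}{1-p^{*n}},\qquad 1+B_n[cn]q^{-cn}=\frac{1-p^{*n}}{1-p^n},\qquad A_n\frac{1-p^{*n}}{1-p^n}+B_nq^{-cn}=0.$$

The first two make (3.1) equivalent to its version at $p=0$. Given (3.1), moving the factors $v^\pm$ produces exactly the factors that $\langle\ \rangle$ cancels:
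$$\langle e_{i_1}(z_1)\cdots e_{i_k}(z_k)\rangle=\prod_s v^+_{i_s}(z_s)\kappa_{i_s}\cdot\xi^+_{i_1}(z_1)\cdots\xi^+_{i_k}(z_k),$$
$$\langle f_{i_1}(z_1)\cdots f_{i_k}(z_k)\rangle=\xi^-_{i_1}(z_1)\cdots\xi^-_{i_k}(z_k)\cdot\prod_s v^-_{i_s}(z_s).$$
The products of the $v^\pm$ are invertible and do not depend on the order. So (3.3) and (3.4) are equivalent to their versions at $p=0$.

By the third identity, reordering $f_j(w)e_i(z)$ produces no scalar factor. Thus
$$[e_i(z),f_j(w)]=\kappa_i\,v_i^+(z)\,[\xi_i^+(z),\xi_j^-(w)]\,v_j^-(w).$$
At $z=q^{\pm c}w$, the factors $\kappa_i v_i^+$ and $v_i^-$ turn the two Cartan currents of $U$ into $\psi_i^\mp(w)$. So (3.2) is also equivalent to its version at $p=0$. ∎
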